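\documentclass[11pt,leqno]{article}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\def\O{{\cal O}}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}

\title{Conjugacy classes and Bruhat cells beyond involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
Let $G=GL_n(k)$ with $k$ algebraically closed. By a theorem of Carnovale, a spherical conjugacy class meets only Bruhat cells of involutions. For a family of cells we extend this constraint from quadratic equations to equations of any degree, and we use the extension to settle two questions on arbitrary classes. We determine the classes compatible with the irregular class $z^{1/d}+z^{1/(dm)}$ and find arbitrarily many minimal unipotent ones, disproving a conjecture of Kamgarpour and Whitbread. We then show that deciding whether a conjugacy class meets a Bruhat cell is NP-complete, already for classes of solutions of $x^3=1$.
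\end{abstract}

\section*{Introduction}

A reductive group is partitioned both by its conjugacy classes and by its Bruhat cells $BwB$, and one would like to know which class meets which cell. The problem was studied systematically by Ellers and Gordeev in \cite{EG1} and \cite{EG2}, where a recursive criterion for $GL_n$ is obtained. The recursion branches, and closed answers have been found only for special classes or special cells. Carnovale proved, in zero or good odd characteristic, that a spherical class meets $BwB$ only if $w$ is an involution (\cite{Ca}), and that this property characterizes spherical classes (\cite{Ca2}). Chan, Lu and To (\cite{CLT}) settled the case of involutions in $SL_n$, and with it the case of spherical classes in that group. Lusztig (\cite{Lu}) showed that if $w$ has minimal length in its conjugacy class, then there is a smallest unipotent class meeting $BwB$.

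Two questions arise beyond these cases. The first comes from the irregular Deligne--Simpson problem, which asks for the possible monodromies at $0$ of a connection on ${\mathbb C}^*$ that is regular singular at $0$ and has a prescribed irregular class at $\infty$. An irregular class determines a positive braid $s_{i_1}\cdots s_{i_l}$, and the possible monodromies are the classes meeting $Bs_{i_1}B\cdots Bs_{i_l}B$. Kamgarpour and Whitbread (\cite[\S 2.4]{KW}) call a braid {\em nice} if the unipotent classes meeting this product are precisely those containing one fixed class in their closure. Their main theorem says that the braids of isoclinic irregular classes are nice; this case was also studied in \cite{KLMNS} and \cite{JY}. They observe that some Weyl group elements are not nice, and they conjecture that the braids of all toral irregular classes are.

The second question is whether the recursion of Ellers and Gordeev can be replaced by a criterion that is easy to check, as happens for spherical classes.

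We answer both questions using a result whose quadratic case agrees with the theorem of \cite{Ca}. In $GL_n$ the spherical classes are those satisfying a quadratic equation. For a permutation $w$ exchanging two blocks by means of $u_1$ and $u_2$, the theorem says that a quadratic equation forces $u_2u_1=1$. We read this as the closing up of a two-sided polygon of flags. We show that when $w$ permutes $d$ blocks cyclically, an equation of degree $d$ forces a $d$-sided polygon to close up, and that for any other class the failure to close up is the constant term of a matrix polynomial.

For $n=dm$, let $w_{d,m}$ be the permutation with one-line notation
$$m+1,\;m+2,\;\ldots,\;n,\quad 2,\;3,\;\ldots,\;m,\;1.$$

\noindent{\bf Theorem 1 } {\em Let $d,m\geq2$ and let $\O$ be a conjugacy class in $GL_{dm}(k)$ whose invariant factors have degrees $\lambda_1\geq\lambda_2\geq\cdots$. Then $\O$ meets $Bw_{d,m}B$ if and only if $\lambda$ has at most $m$ parts and
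$$\sum_j\max(\lambda_j-d,0)\geq m-1.$$
Exactly $m-\lceil (m-1)/d\rceil$ of the unipotent classes meeting this cell are minimal.}

\medskip

The permutation $w_{d,m}$ gives the braid of the toral irregular class $z^{1/d}+z^{1/(dm)}$. Theorem 1 therefore solves the Deligne--Simpson problem for these non-isoclinic classes and disproves the conjecture in \cite{KW} whenever $m\geq3$. For instance, in $GL_6$ the class $z^{1/2}+z^{1/6}$ allows the Jordan types $(3,3)$ and $(4,1,1)$, but not $(3,2,1)$.

The second question also has a negative answer, unless ${\rm P}={\rm NP}$, and the difficulty starts immediately after the spherical case.

\medskip

\noindent{\bf Theorem 2 } {\em Deciding whether a conjugacy class of $GL_n(k)$ meets a Bruhat cell is NP-complete. For every fixed monic polynomial $f$ of degree at least $3$ with $f(0)\neq0$, it is NP-complete to decide, given $n$ and $w\in S_n$, whether $BwB$ contains a solution of $f(x)=0$.}

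\medskip

Thus a cell of $GL_n({\mathbb C})$ contains a solution of $x^2=1$ exactly when $w^2=1$, whereas the same question for $x^3=1$ is as hard as satisfiability. In the proof we force two minors to vanish together, and this lets us use one Boolean variable in many constraints.

The reduction in Section \ref{prelim} goes back to \cite{DL} and \cite{EG1}, and block companion matrices are classical (\cite{GLR}). Our block permutations are cables of braids. Their use was suggested by the cabled positive braid that Morton and Short (\cite{MS}) found in their study of the Morton--Franks--Williams inequality.

\section{Preliminaries}\label{prelim}

Let $k$ be an algebraically closed field of any characteristic. We shall denote by $B$, or by $B_n$, the group of upper triangular matrices in $GL_n(k)$. We identify $w\in S_n$ with the matrix such that $we_j=e_{w(j)}$. The simple reflections are $s_j=(j,j+1)$, the length function is $\ell$, the longest element is $w_0$, and $c_n$ is the cycle $1\mapsto2\mapsto\cdots\mapsto n\mapsto1$. Over any field, for a simple reflection $s$ we have
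\begin{equation}\label{product}
BwB\cdot BsB=\begin{cases}BwsB&\mbox{if }\ell(ws)>\ell(w),\\ BwsB\cup BwB&\mbox{if }\ell(ws)<\ell(w),\end{cases}
\end{equation}
and similarly on the left.

A matrix is {\em regular} if it has a cyclic vector. The cell $Bc_nB$ consists of the invertible matrices that vanish below the subdiagonal and have no zero on it. Hence a class meets $Bc_nB$ if and only if it is regular.

For a class $\O$ we shall denote by $\lambda(\O)$ the partition formed by the degrees of its invariant factors. It is the termwise sum of the Jordan types at the various eigenvalues. Partitions are compared in the dominance order, which is the closure order on unipotent classes.

\begin{lemma}\label{reduction}Let $K$ be any field, let $\O$ be a conjugacy class in $GL_n(K)$ and let $s$ be a simple reflection.
\begin{enumerate}
\item If $\ell(sws)=\ell(w)$, then $\O$ meets $BwB$ if and only if it meets $BswsB$.
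\item If $\ell(sws)=\ell(w)-2$, then $\O$ meets $BwB$ if and only if it meets $BswsB\cup BswB$.
\end{enumerate}
\end{lemma}
\pf A class meets a product of subsets $XY$ if and only if it meets $YX$. If $\ell(sw)<\ell(w)$, both statements follow from (\ref{product}) with $X=BsB$ and $Y=BswB$. The case $\ell(ws)<\ell(w)$ is symmetric. In the remaining case $\ell(sws)=\ell(w)$ forces $sws=w$.\qed

The next result is in substance the criterion of \cite[Theorem 3.20]{EG2}. We include a proof because we will need it over ${\mathbb F}_2$.

\begin{proposition}\label{criterion}For every $w\in S_n$ there is a set $\Lambda(w)$ of partitions of $n$ with the following property. For any field $K$, a class $\O\subset GL_n(K)$ with eigenvalues in $K$ meets $BwB$ if and only if $\lambda(\O)\geq\nu$ for some $\nu\in\Lambda(w)$.
\end{proposition}
\pf By \cite[Theorem 1.1]{GP}, we can bring $w$ to an element of minimal length in its conjugacy class by conjugating with simple reflections, without ever increasing the length. By Lemma \ref{reduction} and induction on $\ell(w)$ we may assume that $w$ has minimal length. Then $w$ is a Coxeter element of a Young subgroup $S_{n_1}\times\cdots\times S_{n_r}$. Using Lemma \ref{reduction}(1) again we may take $w=c_{n_1}\times\cdots\times c_{n_r}$. Now $BwB$ consists of the block upper triangular matrices with diagonal blocks in the cells of the $c_{n_j}$. So $\O$ meets $BwB$ if and only if the $K[t]$-module defined by $\O$ has a filtration with cyclic quotients of dimensions $n_1,\ldots,n_r$.

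Such filtrations split according to the eigenvalues. Let $M$ be a module with a single eigenvalue $a$ and Jordan type $\lambda$, and put $\tau=t-a$. Then $M$ has a submodule $N$ of type $\mu$ with $M/N$ cyclic if and only if $\lambda_1\geq\mu_1\geq\lambda_2\geq\mu_2\geq\cdots$. Indeed, if $M/N$ is cyclic then so is $\tau^jM/\tau^jN$. Hence the numbers of generators of $\tau^jM$ and $\tau^jN$, which are column lengths of $\lambda$ and $\mu$, differ by $0$ or $1$. Conversely, if $f_1,f_2,\ldots$ generate the cyclic summands of $M$, the elements $\tau^{\lambda_j-\mu_j}f_j-f_{j+1}$ generate a submodule as required.

Chains of interlacing partitions are semistandard tableaux. Therefore the filtration exists if and only if $x_1^{n_1}\cdots x_r^{n_r}$ occurs in the product of the Schur polynomials of the Jordan types of $\O$. This product is a nonnegative combination of Schur polynomials in which $\lambda(\O)$ is the largest partition occurring (\cite[Chapter I]{Mac}). So the condition is $\lambda(\O)\geq\nu$, where $\nu$ is the decreasing rearrangement of $(n_1,\ldots,n_r)$.\qed

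\section{Cyclic cells and polygons}

Let $n=dm$ with $d\geq2$. We write $k^n=V_1\oplus\cdots\oplus V_d$, where $V_j\cong k^m$ is spanned by the $j$-th group of $m$ basis vectors, and we put $V_{d+1}=V_1$. For $h_1,\ldots,h_d\in GL_m(k)$ we shall denote by $[h_1,\ldots,h_d]$ the matrix mapping $V_j$ to $V_{j+1}$ by means of $h_j$. If all $h_j$ are permutations, so is $[h_1,\ldots,h_d]$. In particular $w_{d,m}=[1,\ldots,1,c_m]$.

Let $P(t)=t^d+A_{d-1}t^{d-1}+\cdots+A_0$ be a monic polynomial with $m\times m$ matrix coefficients. Every element of $M_P=k[t]^m/P\,k[t]^m$ has a unique representative of degree less than $d$. Identifying $t^{j-1}k^m$ with $V_j$, multiplication by $t$ on $M_P$ becomes the block companion matrix $K_P$. It maps $V_j$ identically to $V_{j+1}$ for $j<d$, and it maps $v\in V_d$ to $-(A_0v,\ldots,A_{d-1}v)$.

\begin{theorem}\label{cyclic}Let $u_1,\ldots,u_d\in S_m$, let $w=[u_1,\ldots,u_d]$ and let
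$$\Sigma=B_mu_dB_m\cdots B_mu_1B_m.$$
A conjugacy class in $GL_n(k)$ meets $BwB$ if and only if it contains $K_P$ for some monic $P$ of degree $d$ with $P(0)\in\Sigma$.
\end{theorem}
\pf Let $Q$ be the group of block upper triangular matrices with identity diagonal blocks, and let $H$ be the set of all $[h_1,\ldots,h_d]$ with $h_j\in B_mu_jB_m$. Then $BwB=QHQ$, so a class meets $BwB$ if and only if it meets $HQ$. Note also that $\Sigma$ is stable under nonzero scalars.

Let $x=hy$ with $h=[h_1,\ldots,h_d]\in H$ and $y\in Q$. For $v\in V_1$, induction on $j$ gives
$$x^jv\in h_j\cdots h_1v+(V_2\oplus\cdots\oplus V_j),\qquad 1\leq j\leq d,$$
where $h_j\cdots h_1v$ lies in $V_{j+1}$. It follows that
$$xV_1\oplus\cdots\oplus x^{d-1}V_1=V_2\oplus\cdots\oplus V_d.$$
So there are matrices $A_j$ with $x^dv=-\sum_{j<d}x^jA_jv$ for all $v\in V_1$, and $x$ is conjugate to the corresponding $K_P$. Taking components in $V_1$ we find $-A_0=h_d\cdots h_1\in\Sigma$.

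Conversely, let $-A_0=h_d\cdots h_1$ with $h_j\in B_mu_jB_m$. We have $K_P=[1,\ldots,1,-A_0]\,y$, where $y\in Q$ fixes $V_1,\ldots,V_{d-1}$ pointwise and maps $v\in V_d$ to $(-A_1v,\ldots,-A_{d-1}v,v)$. Conjugation by ${\rm diag}(1,h_1,h_2h_1,\ldots,h_{d-1}\cdots h_1)$ preserves $Q$ and maps $[1,\ldots,1,-A_0]$ to $[h_1,\ldots,h_d]$.\qed

For a monic $f\in k[t]$ of degree $d$ with $f(0)\neq0$, let $\O_f$ be the class in $GL_{dm}(k)$ of the module $(k[t]/(f))^m$.

\begin{corollary}\label{polygon}With notation as above, the following are equivalent:
\begin{enumerate}
\item $BwB$ contains a solution of $f(x)=0$;
\item $BwB$ meets $\O_f$;
\item $1\in\Sigma$.
\end{enumerate}
\end{corollary}
\pf Suppose that $f(K_P)=0$. For $v\in k^m$ the vector $f(t)v-P(t)v$ has degree less than $d$ and vanishes in $M_P$, so it is zero. Hence $P$ is the scalar polynomial $f$. For this $P$ we have $K_P\in\O_f$ and $P(0)$ is a nonzero scalar. The statement follows from Theorem \ref{cyclic}.\qed

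\begin{remark}{\rm Condition 3 says that there is a closed polygon of $d$ flags in $k^m$ whose consecutive relative positions are given by the $u_j$. For $d=2$ it reads $u_2=u_1^{-1}$, that is, $w^2=1$. This is \cite[Theorem 1]{Ca} for the cells considered here.}
\end{remark}

\section{Minimal unipotent classes}

In this Section we prove Theorem 1. We fix $d,m\geq2$, we write $\tau=t-1$, and for a partition $\lambda$ of $dm$ we put
$$\varepsilon(\lambda)=\sum_j\max(\lambda_j-d,0).$$
By Proposition \ref{criterion} it is enough to treat unipotent classes. Conjugating $P$ by a constant matrix does not change the class of $K_P$. So, by Theorem \ref{cyclic}, a class meets $Bw_{d,m}B$ if and only if it contains some $K_P$ with $P(0)$ regular.

\begin{lemma}\label{necessary}If the unipotent class of type $\lambda$ meets $Bw_{d,m}B$, then $\lambda$ has at most $m$ parts and $\varepsilon(\lambda)\geq m-1$.
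\end{lemma}
\pf Let $K_P$ be unipotent of type $\lambda$, with $P(0)$ regular. The module $M_P$ is generated by $m$ elements, so $\lambda$ has at most $m$ parts. We have $\dim\tau^dM_P=\varepsilon(\lambda)$. Hence the kernel of the map $k^m\to\tau^dM_P$ sending $v$ to the class of $\tau^dv$ has dimension at least $m-\varepsilon(\lambda)$. For $v$ in this kernel, $\tau^dv-P(t)v$ has degree less than $d$ and vanishes in $M_P$, so it is zero. Setting $t=0$ we get $P(0)v=(-1)^dv$. The eigenspaces of a regular matrix have dimension at most $1$, whence $m-\varepsilon(\lambda)\leq1$.\qed

We view a composition $p=(p_1,\ldots,p_r)$ of $m-1$ as a subdivision of $\{1,\ldots,m-1\}$ into consecutive intervals. The {\em complementary} composition $p^*$ is the one in which $j$ and $j+1$ lie in the same interval exactly when they do not for $p$. It has $m-r$ parts.

\begin{lemma}\label{ribbon}For every composition $p$ of $m-1$ there is a lower unitriangular $m\times m$ matrix $g$ such that:
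\begin{enumerate}
\item every entry below the diagonal is $0$ or $\tau^{-h}$ with $1\leq h\leq\max_l p_l$, and the subdiagonal entries equal $\tau^{-1}$;
\item the elementary divisors of $g$ over $R=k[[\tau]]$ are the $\tau^{-p_l}$ and the $\tau^{p^*_l}$.
\end{enumerate}
\end{lemma}
\pf Let $x_j=1+\tau^{-1}E_{j+1,j}$ for $1\leq j\leq m-1$. Let $g$ be the product of the $x_j$ in an order in which $x_{j+1}$ stands to the left of $x_j$ exactly when $j$ and $j+1$ lie in the same interval of $p$. For $a>b$, the entry $g_{ab}$ is $\tau^{b-a}$ if $b,\ldots,a-1$ lie in one interval, and $0$ otherwise. This gives 1.

If $\{j,\ldots,j+p_l-1\}$ is the $l$-th interval, put $\zeta_l=\sum_{h=1}^{p_l}\tau^{-h}e_{j+h}$. Then $ge_{j+h}\equiv\tau^h\zeta_l$ modulo $R^m$ for $0\leq h<p_l$, and $ge_m=e_m$. The vectors $\zeta_l$ involve disjoint sets of basis vectors, so
$$(gR^m+R^m)/R^m\cong\bigoplus_lR/\tau^{p_l}R.$$
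Hence the elementary divisors with negative exponent are the $\tau^{-p_l}$. The matrix $g^{-1}$ is the product of the $1-\tau^{-1}E_{j+1,j}$ in the opposite order, so it has the same form as $g$ with $p^*$ and $-\tau$ in place of $p$ and $\tau$. Thus the elementary divisors of $g$ with positive exponent are the $\tau^{p_l^*}$. Together these account for all $m$ of them.\qed

We call a partition or composition {\em balanced} if its parts differ by at most $1$. For $1\leq i\leq m-1$, let $(a_1\geq\cdots\geq a_i)$ and $(b_1\geq\cdots\geq b_{m-i})$ be the balanced partitions of $m-1$ into $i$ and $m-i$ parts. We have $b_1\leq d$ if and only if
\begin{equation}\label{range}m-1\leq d(m-i).\end{equation}
In this case we define a partition of $dm$ by
$$\lambda^{(i)}=(d+a_1,\ldots,d+a_i,\;d-b_{m-i},\ldots,d-b_1).$$

\begin{lemma}\label{sufficient}If $i$ satisfies $(\ref{range})$, the unipotent class of type $\lambda^{(i)}$ meets $Bw_{d,m}B$.
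\end{lemma}
\pf We first find a pair of complementary balanced compositions with $i$ and $m-i$ parts. Let $r=\min(i,m-i)$. Since $m-1\geq2r-1$, the balanced partition of $m-1$ into $r$ parts has at most one part equal to $1$. We order its parts so that such a part comes first. Then no two of its cuts are adjacent, so the parts of the complementary composition are $1$ or $2$, and it is balanced.

Let $p$ be the member of this pair with parts $b_l$, so that $p^*$ has parts $a_l$, and let $g$ be as in Lemma \ref{ribbon}. Since $b_1\leq d$, the matrix $P=\tau^dg$ is a monic polynomial of degree $d$ in $t$. Its determinant is $\tau^{dm}$ and the exponents of its elementary divisors are the parts of $\lambda^{(i)}$, so $K_P$ is unipotent of type $\lambda^{(i)}$. Finally, $(-1)^dP(0)$ is lower unitriangular with no zero on the subdiagonal, hence regular.\qed

\begin{lemma}\label{minimal}The partitions $\lambda^{(i)}$ are pairwise incomparable. Every partition $\lambda$ of $dm$ with at most $m$ parts and $\varepsilon(\lambda)\geq m-1$ dominates one of them.
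\end{lemma}
\pf For $0\leq j\leq m$ put $\sigma_j(\lambda)=\sum_{l\leq j}(\lambda_l-d)$, so that dominance is the termwise order on these numbers. The maximum of $\sigma_j(\lambda^{(i)})$ is $m-1$, and it is attained only at $j=i$. This proves the first statement.

Let $i$ be the number of parts of $\lambda$ greater than $d$. Then $1\leq i\leq m-1$ and
$$\sum_{l\leq i}(\lambda_l-d)=\sum_{i<l\leq m}(d-\lambda_l)=\varepsilon(\lambda)\geq m-1,$$
so (\ref{range}) holds. Suppose that $j\leq i$ is the first index with $\sigma_j(\lambda)<a_1+\cdots+a_j$. Then $\lambda_j-d<a_j$, so $\lambda_l-d\leq a_j-1\leq a_l$ for $j<l\leq i$. This gives $\sigma_i(\lambda)<m-1$, a contradiction. Hence $\sigma_j(\lambda)\geq\sigma_j(\lambda^{(i)})$ for $j\leq i$. For $j\geq i$ we use $\sigma_j(\lambda)=\sum_{j<l\leq m}(d-\lambda_l)$ and apply the same argument to $d-\lambda_m,\ldots,d-\lambda_{i+1}$ and the $b_l$.\qed

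\noindent{\bf Proof of Theorem 1. } The conditions are necessary by Lemma \ref{necessary}. They are sufficient by Lemmas \ref{sufficient} and \ref{minimal} and Proposition \ref{criterion}. The minimal classes are those of type $\lambda^{(i)}$, and (\ref{range}) has $m-\lceil(m-1)/d\rceil$ solutions $i\geq1$.\qed

\begin{example}{\rm Let $d=2$ and $m=3$, so that $w_{d,m}=456231$. The minimal types $(4,1,1)$ and $(3,3)$ are realized, respectively, by
$$P=\begin{pmatrix}\tau^2&0&0\\ \tau&\tau^2&0\\ 0&\tau&\tau^2\end{pmatrix}\quad\mbox{and}\quad P=\begin{pmatrix}\tau^2&0&0\\ \tau&\tau^2&0\\ 1&\tau&\tau^2\end{pmatrix}.$$
The largest partition below both is $(3,2,1)$, which has $\varepsilon=1$ and does not occur.}
\end{example}

We now take $k={\mathbb C}$ and recall how braids arise from irregular classes (\cite{STWZ}, \cite{KW}). An irregular class at $\infty$ for $GL_n$ is given by $n$ polynomials $q_1,\ldots,q_n$ in a fractional power of $z$, without constant term, that are permuted by the monodromy. It is {\em toral} if its centralizer is a torus, that is, if the $q_j$ are distinct. Its braid is the positive braid whose diagram consists of the graphs of $\theta\mapsto{\rm Re}\,q_j(\rho e^{\sqrt{-1}\theta})$ for $\rho\gg0$. As a word, it is defined up to braid relations and rotations. These operations do not change the set of classes meeting the corresponding product of cells.

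\begin{lemma}\label{stokes}Let $n=dm$. The $n$ conjugates of $q=z^{1/d}+z^{1/n}$ form a toral irregular class, whose braid is given by a reduced word for $w_{d,m}$.
\end{lemma}
\pf The conjugates are distinct because their second terms are. The strands over $\theta$ have heights
$$\rho^{1/d}\cos(\phi/d)+\rho^{1/n}\cos(\phi/n),$$
where $\phi$ runs through the classes modulo $2\pi n$ that are congruent to $\theta$ modulo $2\pi$.

The function $\cos(\phi/d)$ alone gives $d$ strands, which cross once at each height $\cos(\pi j/d)$ for $1\leq j\leq d-1$. They form a Coxeter word, i.e., a word containing each generator once, and they close up to a single curve. For $\rho\gg0$ our $n$ strands are grouped into $d$ ribbons of $m$ strands that follow this braid.

Inside a ribbon the order of the strands is governed by $\cos(\psi/m)$ with $\psi=\phi/d$, and $\psi$ increases by $2\pi$ along the closed ribbon. So the inner crossings form a Coxeter word on $m$ strands. They occur where $\cos(\phi/d)=\pm1$, away from the crossings of that ribbon with the others.

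The braid relations allow an inner crossing to slide along the ribbon, and any two Coxeter words are related by commutations and rotations. We may therefore turn the ribbon crossings into a reduced word for $[1,\ldots,1]$, and collect the inner crossings in the last block as a reduced word for $c_m$. The result is a reduced word for $[1,\ldots,1,c_m]=w_{d,m}$.\qed

\begin{corollary}For $d\geq2$ and $m\geq3$, the braid of the toral irregular class $z^{1/d}+z^{1/(dm)}$ is not nice. The number of minimal unipotent classes attached to a toral irregular class is unbounded.
\end{corollary}
\pf Apply Lemma \ref{stokes} and Theorem 1, noting that $m-\lceil(m-1)/d\rceil\geq m/2$.\qed

The conjugates of $q$ have sum zero, so the same examples apply to $SL_n$.

\section{Products of two cells}

By Corollary \ref{polygon}, cubic equations lead to triangles of flags. In this Section we show that triangles can encode the $2$-colourings of a hypergraph. A hypergraph with nonempty edges $E_1,\ldots,E_r\subset\{1,\ldots,N\}$ is {\em $2$-colourable} if its vertices can be coloured red and blue so that every edge contains both colours. Deciding this is NP-complete (\cite{Lo}, \cite[Problem SP4]{GJ}). We may assume that every vertex lies in some edge.

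\begin{theorem}\label{triangle}From a hypergraph one can construct, in polynomial time, an integer $m$ and $u,v,y\in S_m$ such that $ByB\subset BuBvB$ if and only if the hypergraph is $2$-colourable.
\end{theorem}

The proof occupies the rest of this Section. For $g\in GL_m(k)$, let $\Delta_j(g)$ be the minor on the last $j$ rows and the first $j$ columns.

\begin{lemma}\label{pattern}Let $J\subset\{1,\ldots,m-1\}$ contain no two consecutive integers, and let $y=w_0\prod_{j\in J}s_j$. Then $g\in ByB$ if and only if $\{j~|~\Delta_j(g)=0\}=J$.
\end{lemma}
\pf Multiplying $g$ on either side by an element of $B$ rescales $\Delta_j(g)$ by a nonzero factor, so we may assume that $g\in S_m$. Then $\Delta_j(g)\neq0$ if and only if $w_0g$ preserves $\{1,\ldots,j\}$. This holds for all $j\notin J$ exactly when $w_0g$ is a product of some of the commuting reflections $s_j$ with $j\in J$. Such a product fails to preserve $\{1,\ldots,j\}$ exactly when it involves $s_j$.\qed

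A {\em schedule} is a sequence of pairs $(\alpha_1,\gamma_1),\ldots,(\alpha_m,\gamma_m)$ in which both the $\alpha_j$ and the $\gamma_j$ enumerate $\{1,\ldots,m\}$. It defines permutations by $u(\alpha_j)=m+1-j$ and $v(j)=\gamma_j$. Put $R_j=\{\alpha_1,\ldots,\alpha_j\}$ and $C_j=\{\gamma_1,\ldots,\gamma_j\}$. For $b\in B$ we have
$$\Delta_j(ubv)=\pm\det b[R_j,C_j],$$
where $b[R,C]$ is the submatrix with rows $R$ and columns $C$. Since $BuBvB=B(uBv)B$, Lemma \ref{pattern} reduces our task to prescribing which of these minors vanish. The elements of $R_j\setminus C_j$ and of $C_j\setminus R_j$ will be called the {\em open rows} and the {\em open columns} at step $j$.

We shall use two elementary facts on minors of $b\in B$.
\begin{enumerate}
\item[(a)] Suppose that $\{1,\ldots,m\}$ is cut into intervals, each containing equally many elements of $R$ and of $C$. Then $b[R,C]$ is block triangular, and its determinant is the product of the minors on the intervals.
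\item[(b)] The monomials of $\det b[R,C]$ are distinct, and they correspond to the bijections $\pi\colon R\to C$ with $\pi(a)\geq a$. So, if some entries of $b$ above the diagonal are set to zero, the minor remains a nonzero polynomial as long as one such $\pi$ avoids them.
\end{enumerate}
The sign $\doteq$ will mean equality up to a sign and a product of diagonal entries of $b$.

\begin{example}\label{copy}{\rm The schedule $(2,3),(1,4),(4,1),(3,2)$ gives $u=v=3412$ and $\Delta_1\doteq b_{23}\doteq\Delta_3$. So the entry $b_{23}$ is visible at step $1$, hidden inside a $2\times2$ minor at step $2$, and visible again at step $3$. This agrees with the involution theorem. Indeed, $uBv$ consists, up to right multiplication by $B$, of the block matrices $\left(\begin{smallmatrix}1&0\\ A&1\end{smallmatrix}\right)$. These lie in spherical classes, so $BuBvB$ cannot contain the cells of the non-involutions $w_0s_1$ and $w_0s_3$. The construction below repeats the device of hiding an entry.}
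\end{example}

To a vertex $i$ lying in $e=e_i$ edges we assign an interval $I_i$ of $4e$ consecutive indices
$$a_{2e}<\cdots<a_2<a_1<a_1'<a_2'<\cdots<a_{2e}'$$
and the following {\em local schedule} of $4e$ pairs:
\begin{enumerate}
\item $(a_2,a_1')$;
\item $(a_l,a_l'),\,(a_l',a_l)$ for $l=3,\ldots,e+1$;
\item $(a_1,a_2'),\,(a_2',a_2)$;
\item $(a_l,a_l'),\,(a_l',a_l)$ for $l=e+2,\ldots,2e$;
\item $(a_1',a_1)$.
\end{enumerate}
Each index of $I_i$ occurs once as a row and once as a column. After the first $h$ pairs, the open rows are unprimed and the open columns are primed. There is one of each if $h$ is odd, and there are two of each if $h$ is even and $0<h<4e$. Let $f_{i,h}$ be the minor of $b$ on the rows and columns of the first $h$ pairs, with $f_{i,0}=1$. Put $\xi_i=b_{a_2a_1'}$ and $\eta_i=b_{a_1a_1'}$. By (a),
\begin{equation}\label{local}
\begin{array}{ll}
f_{i,h}\doteq\xi_i&\mbox{ for odd }h<2e,\\[2pt]
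f_{i,h}\doteq\eta_i&\mbox{ for odd }h>2e,\\[2pt]
f_{i,2e}\doteq\xi_i\,b_{a_1a_2'}-\eta_i\,b_{a_2a_2'}.&
\end{array}
\end{equation}

We now put $m=8r+4\sum_ie_i$ and we arrange $\{1,\ldots,m\}$ as
$$o_{4r}<\cdots<o_1<I_1<\cdots<I_N<o_1'<\cdots<o_{4r}'.$$
We list the edges twice, setting $E_{r+c}=E_c$ for $1\leq c\leq r$. The schedule consists of $4r$ rounds, and rounds $2c-1$ and $2c$ are both attached to $E_c$. Round $l$ consists of the pair $(o_l,o_l')$, then the next unused pair of the local schedule of each vertex in the attached edge, then the pair $(o_l',o_l)$. Vertex $i$ takes part in $4e_i$ rounds, so this is a schedule.

Let $u,v$ be the associated permutations, and let $t_l$ be the number of the last step of round $l$. The set $J=\{t_1,t_3,\ldots,t_{4r-1}\}$ contains no two consecutive integers. We put $y=w_0\prod_{j\in J}s_j$ and we write $\Delta_j$ for $\Delta_j(ubv)$.

Let $h(i,c)$ be the number of pairs of the local schedule of $i$ used in the first $2c$ rounds. It is even, and $h(i,r)=2e_i$. At the end of a round no $o_l$ or $o'_l$ is open, so (a) and (\ref{local}) give
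\begin{equation}\label{even}\Delta_{t_{2c}}\doteq\prod_if_{i,h(i,c)}\qquad(1\leq c\leq2r),\end{equation}
\begin{equation}\label{odd}\Delta_{t_{2c-1}}\doteq\prod_{i\notin E_c}f_{i,h(i,c)}\cdot
\begin{cases}\prod_{i\in E_c}\xi_i&\mbox{if }c\leq r,\\[2pt] \prod_{i\in E_c}\eta_i&\mbox{if }c>r.\end{cases}\end{equation}

\begin{lemma}\label{onlyif}If $ByB\subset BuBvB$, then the hypergraph is $2$-colourable.
\end{lemma}
\pf By Lemma \ref{pattern} there is $b\in B$ such that $\Delta_j=0$ exactly for $j\in J$. By (\ref{even}) all the $f_{i,h(i,c)}$ are nonzero. By (\ref{odd}) every edge then contains a vertex with $\xi_i=0$ and a vertex with $\eta_i=0$. Since $f_{i,2e_i}\neq0$, formula (\ref{local}) shows that $\xi_i$ and $\eta_i$ do not both vanish. We colour $i$ red if $\xi_i=0$, and blue otherwise.\qed

\begin{lemma}\label{if}If the hypergraph is $2$-colourable, then $ByB\subset BuBvB$.
\end{lemma}
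\pf Fix a colouring. Let $Z\subset B$ be defined by $\xi_i=0$ for $i$ red and $\eta_i=0$ for $i$ blue. It is open in a linear space, hence irreducible. By (\ref{odd}), $\Delta_j$ vanishes on $Z$ for $j\in J$. By Lemma \ref{pattern} it suffices to show that no other $\Delta_j$ vanishes identically on $Z$. We apply (b), taking $\pi$ to be the identity on $R_j\cap C_j$. It remains to match the open rows with the open columns.

Let $j=t_{2c}$. An interval $I_i$ containing open indices has two open rows, followed by two open columns. They can be matched in two ways, and at most one of these uses the single entry that has been set to zero in $I_i$.

Let $j$ be a step of round $l$ other than the last. Let the open rows be $\rho_0<\rho_1<\cdots<\rho_h$ and the open columns be $\kappa_1<\cdots<\kappa_{h+1}$. Then $\rho_0=o_l$ and $\kappa_{h+1}=o_l'$. For $1\leq g\leq h$, the indices $\rho_g<\kappa_g$ lie in the same interval $I_i$. We put $\pi(\rho_g)=\kappa_{g+1}$ for $0\leq g\leq h$, so that $\pi(\rho_g)>\rho_g$. An entry that has been set to zero has its row in some $I_i$, and its column is the smallest primed index $a_1'$ of $I_i$. If $\kappa_{g+1}$ is this index, then either $g=0$, or $\kappa_g$ lies in an earlier interval. In both cases $\rho_g\notin I_i$. So $\pi$ avoids all the zero entries.\qed

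The construction clearly takes polynomial time, so Lemmas \ref{onlyif} and \ref{if} prove Theorem \ref{triangle}.

\section{The intersection problem}

By Proposition \ref{criterion}, whether $\O$ meets $BwB$ depends only on $w$ and $\lambda(\O)$. We take this pair as the input of the first problem in Theorem 2, with $w$ in one-line notation.

\medskip

\noindent{\bf Proof of Theorem 2. } We first show that both problems are in NP. By Proposition \ref{criterion}, the class $\O$ meets $BwB$ if and only if the cell of $w$ in $GL_n({\mathbb F}_2)$ contains a unipotent matrix of Jordan type $\lambda(\O)$. Such a matrix is a certificate, because its cell and its Jordan type are found by computing ranks. Let $d=\deg f$. As $\O$ runs through the classes of solutions of $f(x)=0$, the partition $\lambda(\O)$ runs through all partitions of $n$ with parts at most $d$. So a unipotent matrix over ${\mathbb F}_2$ in the cell of $w$, with Jordan blocks of size at most $d$, is a certificate for the second problem.

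Given a hypergraph, let $u,v,y\in S_m$ be as in Theorem \ref{triangle}. Since $d\geq3$, we may form
$$w=[v,u,y^{-1},1,\ldots,1]\in S_{dm}.$$
The set $\Sigma$ of Theorem \ref{cyclic} is $B_my^{-1}B_muB_mvB_m$. It contains $1$ if and only if $B_myB_m\subset B_muB_mvB_m$. By Corollary \ref{polygon} and Theorem \ref{triangle}, the hypergraph is $2$-colourable if and only if $BwB$ contains a solution of $f(x)=0$, and this happens if and only if $BwB$ meets $\O_f$. Hence both problems are NP-hard.\qed

\begin{remark}{\rm The first problem remains NP-complete for the classes with $\lambda(\O)=(3,3,\ldots,3)$. The bound on the degree of $f$ is sharp. In characteristic different from $2$, \cite[Theorem 1]{Ca} and \cite{CLT} show that a class satisfying a quadratic equation meets $BwB$ if and only if $w$ is an involution with at most $\min_{a\in k}{\rm rk}(x-a)$ two-cycles, where $x$ is any element of the class.}
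\end{remark}

\begin{remark}{\rm Unless ${\rm NP}={\rm coNP}$, the emptiness of $\O\cap BwB$ has no certificates that can be verified in polynomial time. In particular, it cannot be expressed as the failure of one member of an efficiently verifiable family of inequalities, even if the family is exponentially large.}
\end{remark}

\begin{corollary}In each of the series $Sp_{2n}(k)$, $SO_{2n}(k)$ and $SO_{2n+1}(k)$, it is NP-hard to decide whether a Bruhat cell contains a solution of $x^3=1$.
\end{corollary}
\pf Consider the standard parabolic subgroup with Levi factor $GL_n(k)$, and let $w\in S_n$. The cell of $w$ lies in this parabolic subgroup, it contains $B_nwB_n$, and it is mapped onto $B_nwB_n$ by the projection to the Levi factor. So it contains a solution of $x^3=1$ if and only if $B_nwB_n$ does.\qed

\end{document}
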